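\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The canonical degrees of Fallucca's surfaces by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fallucca constructed four families of surfaces with $p_g=3$ and $K^2=24$ by dividing a product of two curves by $S_3\times\mathbb Z_3^2$. We give a short proof of his theorem on their canonical maps, obtaining each degree from the poles of one function on one curve. One entry of the theorem needs a correction: the degree stated to be $16$ is $14$. All its other assertions are proved as stated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A generically finite canonical map of a surface of general type has degree at most $36$, by work of Persson \cite{Per} and Beauville \cite{B79}. Mendes Lopes and Pardini asked which degrees occur \cite[Question 5.2]{MLP21}. Among the answers are the examples of degree $10$, $11$ and $14$ of Fallucca and Gleissner \cite{FG22}, and those of degree $13$, $15$, $17$, $18$, $21$ and $22$ of Nguyen \cite{N22}.

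This note is about the four one-parameter families of Fallucca \cite[Theorem 2.3]{F22}. They consist of product-quotient surfaces, in the sense of \cite{Cat00,BP12}. The proof in \cite{F22} decomposes the canonical representations of the two curves and then resolves the base points of the canonical system, using an inductive lemma on blowups from \cite{FG22}. It treats two of the families and leaves the other two to the reader. The later algorithm of \cite{F24} applies only to the first family.

We treat the four families together, with no character theory and no resolution of base points. In each family two of the three canonical forms span a pencil whose moving part has a binomial equation. On a general member of this pencil, the poles of the remaining coordinate of the canonical map can be read off from the exponents, and their number gives the degree. Computing a degree on a member of a pencil is a classical device. The curves, the actions and the canonical forms are Fallucca's.

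\emph{The theorem cannot be proved exactly as printed in \cite{F22}, because one entry is false.} For the third family at $\lambda=0$ the degree is $14$, whereas $16$ is stated there and repeated in \cite[Table 1, no.~376]{F24}. We prove the theorem with this one change, and confirm the value $14$ by a second method in Remark \ref{check}. Surfaces with canonical map of degree $16$ do exist \cite{Per}, but not in these families.

\medskip
\noindent
{\bf Notation:}
We work over $\mathbb C$ and put $\zeta:=e^{2\pi i/3}$ and $G:=S_3\times\mathbb Z_3^2$, so that $|G|=54$. The group $S_3$ is generated by a $3$-cycle $\sigma$ and a transposition $\tau$. By a \emph{canonical model} we mean a normal projective surface whose singularities are rational double points and whose canonical divisor is ample. A \emph{node} is a singularity of type $\frac12(1,1)$. References to \cite{F22} are to the arXiv version of September 2022.

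\section{The surfaces}

\noindent
Fix $\lambda\neq\pm1$. Define $C_1\subset\mathbb P^3$ and $C_2\subset\mathbb P(1,1,1,2)$ by
\[
C_1\colon\begin{cases}x_2^3=x_0^3-x_1^3\\ x_3^3=x_0^3+x_1^3\end{cases}
\qquad
C_2\colon\begin{cases}y_2^3=y_0^3+y_1^3\\ y_3^3=y_0^6+y_1^6-2\lambda y_0^3y_1^3\end{cases}
\]
and put $X:=C_1\times C_2$. We use the affine coordinates and abbreviations
\[
(u,v,t):=\Big(\frac{x_1}{x_0},\frac{x_2}{x_0},\frac{x_3}{x_0}\Big),\qquad
(u',v',t'):=\Big(\frac{y_1}{y_0},\frac{y_2}{y_0},\frac{y_3}{y_0^2}\Big),\qquad
\xi:=x_0x_1,\qquad \eta:=y_0y_1 .
\]
For each curve, the two right-hand sides have simple roots, distinct from each other and from $0,\infty$. So each curve is the fibre product of two cyclic triple covers of $\mathbb P^1$ with disjoint branch loci. It is therefore smooth and connected, and the following hold.
\begin{itemize}
\item[(A)] The coordinate $y_3$ has $18$ simple zeros, and every other coordinate has $9$. No two coordinates on the same curve have a common zero.
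\item[(B)] The maps $u$ and $u'$ have degree $9$. They ramify exactly at the zeros of $x_2x_3$ and of $y_2y_3$ respectively, with index $3$.
\end{itemize}
Put
\[
\omega_{\alpha\beta\gamma}:=u^\alpha v^{\beta-2}t^{\gamma-2}du,\qquad
\omega'_{\alpha\beta\gamma}:=u'^{\alpha}v'^{\beta-2}t'^{\gamma-2}du',\qquad
\omega_{jklmrs}:=\omega_{jkl}\wedge\omega'_{mrs}.
\]
By (A) and (B), $\omega_{000}$ has the same divisor as $x_0^2$, and $\omega'_{000}$ the same as $y_0^4$. Thus $\deg K_{C_1}=18$ and $\deg K_{C_2}=36$, and the genera are $10$ and $19$.

The following substitutions preserve the equations and satisfy the relations of $G$. They define the actions $\phi_1$ and $\phi_2$ of \cite{F22}; we have only rescaled the homogeneous coordinates in the first line.
\[
\begin{array}{c|c|c}
 &\phi_1&\phi_2\\ \hline
\sigma&(\zeta^2x_0:\zeta x_1:x_2:x_3)&(\zeta^2y_0:\zeta y_1:y_2:y_3)\\
\tau&(x_1:x_0:-x_2:x_3)&(y_1:y_0:y_2:y_3)\\
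(a,b)&(x_0:x_1:\zeta^{-a}x_2:\zeta^{-b}x_3)&(y_0:y_1:\zeta^{a-b}y_2:\zeta^{-a-b}y_3)
\end{array}
\]
Let $G$ act on $X$ by $\phi_1\times(\phi_2\circ\Psi)$, where $\Psi$ is one of the four automorphisms $\Psi_1,\dots,\Psi_4$ in the next table.\footnote{The matrices in \cite{F22} act on row vectors: this is the convention under which the forms listed there are invariant. Using column vectors would only interchange the second and third families up to isomorphism, since every automorphism of $S_3$ is inner.} A polynomial has \emph{weight} $w$ if $(a,b)\in\mathbb Z_3^2$ multiplies it by $\zeta^w$. Thus $x_0,x_1,y_0,y_1$ have weight $0$, while $x_2$ and $x_3$ have weights $-a$ and $-b$. The last three columns give the other weights we need.
\begin{equation}\label{auts}
\begin{array}{c|ccc|ccc}
 &\Psi(\sigma)&\Psi(\tau)&\Psi(a,b)&y_2&y_3&(x_2x_3y_2y_3)^2\\ \hline
\Psi_1&\sigma&\tau&(a,b)&a-b&-a-b&a\\
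\Psi_2&\sigma&\tau\sigma&(-b,a)&-a-b&b-a&b\\
\Psi_3&\sigma^2&\tau&(b,-a)&a+b&a-b&b-a\\
\Psi_4&\sigma^2&\tau&(-b,-a)&a-b&a+b&b-a
\end{array}
\end{equation}

\begin{Lemma}\label{forms}
Let $s(x,y)$ be a polynomial of bidegree $(2,4)$ that is fixed by $S_3$ and has the same weight as $(x_2x_3y_2y_3)^2$. Then $\omega_s:=\dfrac{s}{x_0^2y_0^4}\,\omega_{000000}$ is a $G$-invariant holomorphic $2$-form on $X$.
\end{Lemma}

\begin{proof}
The form has the same divisor as $s$, so it is holomorphic. Moreover
\[
\omega_s=\frac{s\,\xi\eta}{(x_2x_3y_2y_3)^2}\;\frac{du}{u}\wedge\frac{du'}{u'} .
\]
The function in front is invariant by hypothesis. An element of $G$ multiplies both $du/u$ and $du'/u'$ by the sign of its $S_3$-component.
\end{proof}

\noindent
Finally, put
\[
\Delta_2:=\zeta x_0y_0^2-x_1y_1^2,\qquad \Delta_3:=x_0y_1^2+x_1y_0^2,\qquad \Delta_4:=x_0^2y_0^2+x_1^2y_1^2 .
\]

\begin{theorem}[Fallucca, with one entry corrected]\label{main}
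Let $\lambda\ne\pm1$ and let $\Psi$ be as in \eqref{auts}. Then $G$ does not act freely on $X$, and $S:=X/G$ is the canonical model of a surface of general type with $q=0$, $p_g=3$ and $K_S^2=24$. Its singularities are exactly $8$ nodes. Its canonical forms and canonical map are as follows.
\[
\small
\begin{array}{c|c|c|c}
\Psi&\text{Basis of }H^0(K_S)&\Phi_{K_S}=(s_0:s_1:s_2)&\deg\Phi_{K_S}\\ \hline
\Psi_1&\omega_{100021},\ \omega_{020200},\ \omega_{002040}
 &(\xi y_2^2y_3:x_2^2\eta^2:x_3^2y_2^4)&18\\ \hline
\Psi_2&\omega_{020101},\ \omega_{002200},\ \zeta\omega_{010020}-\omega_{110220}
 &(x_2^2\eta y_3:x_3^2\eta^2:x_2y_2^2\Delta_2)
 &\begin{array}{l}15\text{ if }\lambda\neq0\\ 13\text{ if }\lambda=0\end{array}\\ \hline
\Psi_3&\omega_{100002},\ \omega_{020040},\ \omega_{001220}+\omega_{101020}
 &(\xi y_3^2:x_2^2y_2^4:x_3y_2^2\Delta_3)
 &\begin{array}{l}18\text{ if }\lambda\neq0\\ 14\text{ if }\lambda=0\end{array}\\ \hline
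\Psi_4&\omega_{100120},\ \omega_{020101},\ \omega_{000020}+\omega_{200220}
 &(\xi\eta y_2^2:x_2^2\eta y_3:y_2^2\Delta_4)&12
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Singularities.} Suppose that an element $g=(\sigma^i,(a,b))$ of order $3$ fixes a point of $X$. Write $\Psi(g)=(\sigma^{\pm i},(a',b'))$. The pairs $(a,b)$ and $(a',b')$ agree up to order and signs, so $a^2=b^2$ in $\mathbb Z_3$ if and only if $(a'-b')(a'+b')=0$.

If $i=0$, then $g$ leaves $x_0,x_1,y_0,y_1$ unchanged. By (A) it must also leave unchanged one of $x_2,x_3$ and one of $y_2,y_3$. So $ab=0$ and $(a'-b')(a'+b')=0$, which forces $g=1$. If $i\neq0$, the fixed point has $\xi=\eta=0$, hence $x_2x_3y_2y_3\ne0$. On $C_1$ this gives $a=b$. On $C_2$ the nonzero one of $y_0,y_1$ is multiplied by $\zeta^{\pm1}$, so $y_2$ and $y_3$ must both be rescaled, and $(a'-b')(a'+b')\neq0$. This is again a contradiction.

Hence all stabilizers have order at most $2$. The three involutions of $G$ are conjugate to $\tau$. The fixed points of $\phi_1(\tau)$ are the $3+3$ points with $u=\pm1$, and those of $\phi_2(\tau)$ are the $9+3$ points with $u'=\pm1$. So exactly $3\cdot6\cdot12=216$ points of $X$ have nontrivial stabilizer. They give $216/27=8$ nodes, and $S$ is smooth elsewhere.

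\smallskip
\emph{Invariants.} The map $X\to S$ is unramified outside a finite set, so $K_S$ pulls back to $K_X$. Thus $K_S$ is ample, $H^0(K_S)=H^0(K_X)^G$, and $K_S^2=2\cdot18\cdot36/54=24$. Each $C_i/G$ is rational, so $X$ has no nonzero invariant holomorphic $1$-form and $q=0$. The minimal resolution of $S$ has Euler number $(18\cdot36-216)/54+8\cdot2=24$. Noether's formula gives $\chi(\mathcal O_S)=(24+24)/12=4$, so $p_g=3$.

\smallskip
\emph{Canonical forms.} The forms in the table are $\omega_{s_0},\omega_{s_1},\omega_{s_2}$. Adding weights shows that each $s_j$ has the weight in the last column of \eqref{auts}. The group $S_3$ always fixes $\xi,\eta,x_2^2,x_3,y_2,y_3$. For $\Psi_3$ and $\Psi_4$ it also fixes $\Delta_3$ and $\Delta_4$. For $\Psi_2$, the element $\sigma$ fixes $x_2$ and $\Delta_2$, while $\tau$ sends $(x_0,x_1;y_0,y_1)$ to $(x_1,x_0;\zeta y_1,\zeta^2y_0)$ and so changes the signs of both. By Lemma \ref{forms}, the three forms lie in $H^0(K_S)$.

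Let $N$ be the number of points in a general fibre of $(s_0:s_1:s_2)\colon X\dashrightarrow\mathbb P^2$. We shall find that $N>0$. The three forms are then linearly independent, hence a basis, and $\deg\Phi_{K_S}=N/54$.

\smallskip
\emph{Degrees.} Write this map in affine coordinates as $(f,h)$, as in the table below. For general $c\in\mathbb C$, let $\Gamma\subset X$ be the closure of the curve $f=c$. Then $N$ is the number of solutions of $h=c'$ on $\Gamma$ for general $c'$. So \emph{$N$ is the number of poles of $h$ on the normalization of $\Gamma$}, counted with multiplicity. (This holds on each component, so $\Gamma$ need not be irreducible.)

By (A) and the equation of $\Gamma$, the denominator of $h$ vanishes on $\Gamma$ only at the points listed.
\[
\small
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\Psi&\Gamma=\{f=c\}&h&\text{Points}&\text{Number}&\text{Orders}&\text{Pole}\\ \hline
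\Psi_1&f=s_0/s_2&s_1/s_2&x_3=y_3=0&162&(1,2)&2\\
 &\xi y_3=c\,x_3^2y_2^2&=x_2^2\eta^2/(x_3^2y_2^4)&\xi=y_2=0&162&(2,1)&4\\ \hline
\Psi_2&f=s_0/s_1&s_2/s_1&x_3=y_3=0\ (*)&162&(1,2)&2\\
 &x_2^2y_3=c\,x_3^2\eta&=x_2y_2^2\Delta_2/(x_3^2\eta^2)&x_2=\eta=0&162&(1,2)&3\\ \hline
\Psi_3&f=s_0/s_1&s_2/s_1&x_2=y_3=0\ (*)&162&(1,1)\text{ twice}&2+2\\
 &\xi y_3^2=c\,x_2^2y_2^4&=x_3\Delta_3/(x_2^2y_2^2)&\xi=y_2=0&162&(4,1)&2\\ \hline
\Psi_4&f=s_1/s_0&s_2/s_0&\xi=y_3=0&324&(1,1)&1\\
 &x_2^2y_3=c\,\xi y_2^2&=\Delta_4/(\xi\eta)&\eta=0&324&1&1
\end{array}
\]
In the first seven lines, (A) gives the number of points and shows that the two vanishing sections give local coordinates $z,w$ on $X$. After absorbing a unit, the equation of $\Gamma$ is $w=z^k$, $z=w^k$ or $z^2=w^2$. The column ``Orders'' records the orders of $z$ and $w$ on each branch. In the last line, over each of the $18$ zeros of $\eta$ the equation of $\Gamma$ prescribes a general value of the function $x_2^2/\xi$, which has degree $18$ on $C_1$. So $\Gamma$ meets $\eta=0$ transversally in $324$ points, all with $\xi\neq0$.

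Substituting these orders into $h$ gives the last column, provided that the factor $\Delta_j$, if present, does not vanish at the point. Each of $x_0,x_1,y_0,y_1$ occurs in exactly one of the two terms of $\Delta_j$. Hence $\Delta_j\neq0$ wherever exactly one of these four coordinates vanishes, and only the two lines marked $(*)$ need attention.

For $\Psi_2$ the marked points have $u^3=-1$, and $\Delta_2=0$ means $u=\zeta/u'^2$. For $\Psi_3$ they have $u^3=1$, and $\Delta_3=0$ means $u=-u'^2$. In both cases the two conditions on $u$ are compatible if and only if $u'^6=-1$. Since $y_3=0$ means $u'^6+1=2\lambda u'^3$, this happens if and only if $\lambda=0$. So the last column is valid for $\Psi_1$ and $\Psi_4$, and for $\Psi_2$ and $\Psi_3$ when $\lambda\neq0$. For $\Psi_1,\dots,\Psi_4$ in turn, it gives
\[
\frac N{54}=3(2+4)=18,\qquad 3(2+3)=15,\qquad 3(4+2)=18,\qquad 6(1+1)=12 .
\]

Now let $\lambda=0$ and $j\in\{2,3\}$. Each of the $18$ zeros of $y_3$ determines one value of $u$, and so $3$ points of $C_1$. Thus $\Delta_j$ vanishes at exactly $54$ of the marked points. At such a point $P$, by (B), both $u-u(P)$ and $u'-u'(P)$ vanish to order at least $3$ on every branch of $\Gamma$. So does $\Delta_j/(x_0y_0^2)$, which is a polynomial in $u,u'$ vanishing at $P$. The denominator of $h$ has order $2$ on each branch, so the poles at these $54$ points disappear. The degree is therefore $15-2=13$ for $\Psi_2$, and $18-(2+2)=14$ for $\Psi_3$.
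\end{proof}

\begin{remark}\label{check}
The corrected entry can also be checked by intersection theory. Take $\Psi=\Psi_3$ and $\lambda=0$. The base points of the net $\langle s_0,s_1,s_2\rangle$ are the $162$ points $\xi=y_2=0$ and the $54$ points $x_2=y_3=\Delta_3=0$. At the former the base ideal is $(\xi,y_2^2)$. For the latter, use the identity
\[
\Delta_3\cdot(x_0^2y_1^4-\xi\eta^2+x_1^2y_0^4)=x_0^3y_1^6+x_1^3y_0^6=x_0^3y_3^3-x_2^3y_0^6 .
\]
The second factor on the left equals $3x_0^2y_1^4\neq0$ at these points. So $\Delta_3\in(x_2^3,y_3^3)$ locally, and the base ideal is $(x_2^2,y_3^2)$. Two general members of the net thus meet with multiplicity $2$ at the first points and $4$ at the second, and
\[
N=K_X^2-162\cdot2-54\cdot4=1296-540=54\cdot14 .
\]
This case is among those left to the reader in \cite{F22}. At the analogous points of the second family, that paper takes $u-u(P)$ and $u'-u'(P)$ as local coordinates, which they are not, by (B). The multiplicity $2$ found there is nevertheless correct. In the third family, treating $\Delta_3=0$ as smooth at these points would give multiplicity $2$ instead of $4$, which may explain the value $16$.
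\end{remark}

\begin{thebibliography}{MLP21}

\bibitem[BP12]{BP12}
I. Bauer, R. Pignatelli, \textit{The classification of minimal product-quotient surfaces with $p_g=0$}, Math. Comp. \textbf{81}, 2389--2418, (2012).

\bibitem[B79]{B79}
A. Beauville, \textit{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55}, 121--140, (1979).

\bibitem[Cat00]{Cat00}
F. Catanese, \textit{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122}, 1--44, (2000).

\bibitem[F22]{F22}
F. Fallucca, \textit{Examples of surfaces with canonical maps of degree $12$, $13$, $15$, $16$ and $18$}, arXiv:2209.06057, (2022); published in Ann. Mat. Pura Appl. \textbf{203}, 1015--1024, (2024).

\bibitem[F24]{F24}
F. Fallucca, \textit{On the classification of product-quotient surfaces with $q=0$, $p_g=3$ and their canonical map}, arXiv:2405.04425, (2024).

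\bibitem[FG22]{FG22}
F. Fallucca, C. Gleissner, \textit{Some surfaces with canonical maps of degree $10$, $11$ and $14$}, arXiv:2207.02969, (2022).

\bibitem[MLP21]{MLP21}
M. Mendes Lopes, R. Pardini, \textit{On the degree of the canonical map of a surface of general type}, arXiv:2103.01912, (2021).

\bibitem[N22]{N22}
B. Nguyen, \textit{Algebraic surfaces with canonical map of degree $13$, $15$, $17$, $18$, $21$, $22$}, arXiv:2207.13363, (2022).

\bibitem[Per78]{Per}
U. Persson, \textit{Double coverings and surfaces of general type}, in Algebraic Geometry, Lecture Notes in Math. \textbf{687}, Springer, 168--195, (1978).

\end{thebibliography}
\end{document}
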